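\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Epi}{{\rm Epi}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Counting Galois $\U_4(\F_p)$-extensions entry by entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Min\'a\v{c} and T\^an for the number of epimorphisms from a Demushkin group onto $\U_4(\F_p)$, and for the number of Galois $\U_4(\F_p)$-extensions of a $p$-adic field containing the $p$th roots of unity. The epimorphisms are counted one matrix entry at a time, directly from the definition of a Demushkin group. No cohomology with non-trivial coefficients, Euler--Poincar\'e characteristic, or classification of Demushkin groups is needed. The same argument counts the epimorphisms onto unipotent matrix groups of any size.
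\end{abstract}
\maketitle

\section{Introduction}
A finite extension $K$ of $\Q_p$ has finitely many Galois extensions with a given finite Galois group, and one would like to know how many. For $p$-groups the answer was found by I.~R.~Shafarevich \cite{Sha} when $K$ contains no primitive $p$th root of unity. In the remaining case the Galois group $G_K(p)$ of the maximal $p$-extension of $K$ is a Demushkin group. Here M.~Yamagishi \cite{Ya} expressed the answer through the complex characters of the given group and of its subgroups, and evaluated it for several families, including the groups of order $p^3$.

J.~Min\'a\v{c} and N.~D.~T\^an settled the case of the group $\U_4(\F_p)$ of unipotent upper-triangular $4\times4$ matrices. Their main results are a formula for the number of epimorphisms $G\to\U_4(\F_p)$, where $G$ is any Demushkin group, and the resulting formula for local fields \cite[Theorems 3.7 and 3.8]{MT2}. They sort the epimorphisms according to the three characters on the superdiagonal. A vanishing theorem for triple Massey products shows which triples occur. The fiber over such a triple is a torsor under the $1$-cocycles with values in a three-dimensional $G$-module, and its size is found from the Euler--Poincar\'e formula, Poincar\'e duality, and a calculation in the dual module. The triples themselves are counted with the help of the classification of Demushkin groups \cite{La}. The only other proof we know is due to M.~Ataei, Min\'a\v{c} and T\^an \cite[Section 2]{AMT}. It applies to local fields with $p=2$, rests on a Kummer-theoretic description of all $\U_4(\F_2)$-extensions, and takes the number of triples from \cite{MT2}.

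In this paper we prove both theorems, for all primes and all ranks, by a direct count. Let $d$ be the rank of $G$. Once the superdiagonal is fixed, three entries remain. Each is determined up to adding a character of $G$, which gives $p^d$ possibilities. The corner entry exists exactly when the other two satisfy one non-trivial affine equation. So the fiber has $p^{3d-1}$ elements. This observation, Proposition~\ref{prop:fiber}, replaces both the vanishing theorem and the whole calculation with non-trivial coefficients. The classification is not needed either: to count the triples one only has to know how many characters have square zero, and this can be read off from $G/[G,G]$.

Several ingredients come from earlier work. The equations \eqref{eq:hom} are those of W.~G.~Dwyer \cite{Dwy}. The device of adding a character to one entry in order to remove an obstruction is used for existence statements in \cite[Theorem 4.3]{MT1}, following M.~J.~Hopkins and K.~G.~Wickelgren \cite[Lemma 3.5]{HW}, and again in \cite[Proposition 4.1]{MT2} and \cite[Theorem 3.5]{PS}. Our point is that it also gives the exact number of solutions. Counting the triples by first choosing the middle character is the idea of \cite[Lemma 3.6]{MT2}.

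Section 2 determines the fibers. Section 3 counts the triples and deduces the main results, Theorems~\ref{thm:Demushkin} and~\ref{thm:local}. For completeness it includes a short calculation of the known order of $\Aut(\U_4(\F_p))$, which is quoted in \cite{MT2}. Section 4 is not needed for the main results. It shows that the method applies to matrices of every size.
\\
\\
{\bf Notation:} Throughout, $p$ is a prime, and all cochains and homomorphisms are continuous. The set of epimorphisms $G\to H$ is $\Epi(G,H)$. We write $e_{ij}$ for the matrix units, and $\rho_{ij}$ for the $(i,j)$-entry of a matrix-valued map $\rho$.

\section{Cochains and unipotent representations}
\subsection{Demushkin groups}
Let $G$ be a pro-$p$-group acting trivially on $\F_p$, and put
\[
V=H^1(G,\F_p)=\Hom(G,\F_p).
\]
One calls $G$ a {\it Demushkin group} if $d=\dim V$ is finite, $H^2(G,\F_p)\simeq\F_p$, and the cup product
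\[
(\cdot,\cdot)\colon V\times V\to H^2(G,\F_p)\simeq \F_p
\]
is non-degenerate. From now on $G$ is such a group. The form $(\cdot,\cdot)$ is skew-symmetric, and $d$ is the {\it rank} of $G$. Since $G$ has $d$ generators and one relation,
\begin{equation}
\label{eq:ab}
G/[G,G]\simeq \Z_p^{d-1}\times \Z_p/q\Z_p
\end{equation}
for a unique $q\in\{0,p,p^2,\ldots\}$. By definition this is the {\it $q$-invariant} of $G$.

\subsection{Homomorphisms to $\U_4(\F_p)$}
For functions $a,b\colon G\to\F_p$, the coboundary and the cup product are
\[
(\delta a)(g,h)=a(g)+a(h)-a(gh),\qquad (a\cup b)(g,h)=a(g)b(h).
\]
They satisfy $\delta(a\cup b)=\delta a\cup b-a\cup\delta b$. If $c$ is a $2$-cocycle, then the equation $\delta a=-c$ is solvable exactly when the class $[c]\in H^2(G,\F_p)$ is zero. In that case its solutions form a coset of $V$, so there are $p^d$ of them.

Consider six functions $G\to\F_p$, arranged as
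\[
\rho=\begin{bmatrix}
1&x&u&w\\
0&1&y&v\\
0&0&1&z\\
0&0&0&1
\end{bmatrix}.
\]
Comparing the entries of $\rho(gh)$ and $\rho(g)\rho(h)$, we see that $\rho$ is a homomorphism if and only if $x,y,z\in V$ and
\begin{equation}
\label{eq:hom}
\delta u=-x\cup y,\qquad \delta v=-y\cup z,\qquad \delta w=-(x\cup v+u\cup z).
\end{equation}
In particular the {\it superdiagonal} $(x,y,z)$ of a homomorphism satisfies $(x,y)=(y,z)=0$.

\begin{prop}
\label{prop:fiber}
Let $x,y,z\in V$ satisfy $(x,y)=(y,z)=0$ and $x\neq0$. Then exactly $p^{3d-1}$ homomorphisms $G\to\U_4(\F_p)$ have superdiagonal $(x,y,z)$.
\end{prop}
\begin{proof}
The first equation in \eqref{eq:hom} has $p^d$ solutions $u$. Fix one of them. The solutions $v$ of the second equation form a coset of $V$. For each of these, $x\cup v+u\cup z$ is a cocycle, because
\[
\delta(x\cup v+u\cup z)=x\cup y\cup z-x\cup y\cup z=0.
\]
Adding $a\in V$ to $v$ adds $(x,a)$ to its class. Since $x\ne0$, the linear form $a\mapsto(x,a)$ maps $V$ onto $\F_p$. Hence the class is zero for exactly $p^{d-1}$ choices of $v$. For these the third equation has $p^d$ solutions $w$, and for the others it has none. The total is $p^d\cdot p^{d-1}\cdot p^d$.
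\end{proof}

\begin{lem}
\label{lem:onto}
A homomorphism $\rho\colon G\to\U_{m+1}(\F_p)$ is onto if and only if the characters $\rho_{12},\ldots,\rho_{m,m+1}$ are linearly independent.
\end{lem}
\begin{proof}
The kernel of the superdiagonal map $\U_{m+1}(\F_p)\to\F_p^m$ is generated by the commutators $1+e_{ij}=[1+e_{i,i+1},1+e_{i+1,j}]$ with $j\geq i+2$, so it lies in the Frattini subgroup. Thus $\rho$ is onto if and only if its image in $\F_p^m$ lies in no hyperplane.
\end{proof}

\section{Galois $\U_4(\F_p)$-extensions of a $p$-adic field}
\subsection{Counting superdiagonals}
We call $y\in V$ {\it isotropic} if $(y,y)=0$. For $p=2$ the next proof is the familiar description of $y\cup y$ as a Bockstein.

\begin{lem}
\label{lem:isotropic}
If $q\neq2$, every element of $V$ is isotropic. If $q=2$, exactly $2^{d-1}$ elements are.
\end{lem}
\begin{proof}
For odd $p$ this follows from skew-symmetry. Let $p=2$. The matrices in $\U_3(\F_2)$ whose two superdiagonal entries agree form a cyclic group of order $4$. So $\delta u=-y\cup y$ is solvable if and only if $y$ lifts to a homomorphism $G\to\Z/4\Z$. By \eqref{eq:ab}, every $y$ lifts when $q\ne2$. When $q=2$, the characters which lift are those vanishing on the factor $\Z_2/2\Z_2$.
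\end{proof}

\begin{lem}
\label{lem:triples}
The number of linearly independent triples $(x,y,z)$ in $V$ with $(x,y)=(y,z)=0$ is
\[
N=\begin{cases}
(p^d-1)(p^{d-1}-p)(p^{d-1}-p^2)&\text{if } q\neq2,\\
(2^{d-1}-1)(2^{d-1}-2)(2^d-4)&\text{if } q=2.
\end{cases}
\]
\end{lem}
\begin{proof}
Choose $y\neq0$, and then $x$ and $z$ in the hyperplane $y^\perp$. If $y$ is isotropic, then $y\in y^\perp$, and there are $(p^{d-1}-p)(p^{d-1}-p^2)$ choices. Otherwise $y\notin y^\perp$, and there are $(p^{d-1}-1)(p^{d-1}-p)$ choices. (These counts also hold for $d\leq2$, where they give $0$ whenever such a $y$ exists.) Lemma~\ref{lem:isotropic} now gives the first formula, and for $q=2$ it gives
\[
N=(2^{d-1}-1)(2^{d-1}-2)(2^{d-1}-4)+2^{d-1}(2^{d-1}-1)(2^{d-1}-2),
\]
which is the second.
\end{proof}

\subsection{The main results}
\begin{thm}[Min\'a\v{c}--T\^an]
\label{thm:Demushkin}
Every Demushkin pro-$p$-group $G$, of rank $d\geq1$ and with $q$-invariant $q$, satisfies
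\[
|\Epi(G,\U_4(\F_p))|=
\begin{cases}
(p^d-1)(p^{d-1}-p)(p^{d-1}-p^2)\,p^{3d-1}&\text{if } q\neq2,\\
(2^{d-1}-1)(2^{d-1}-2)(2^d-4)\,2^{3d-1}&\text{if } q=2.
\end{cases}
\]
\end{thm}
\begin{proof}
By \eqref{eq:hom} and Lemma~\ref{lem:onto}, the epimorphisms are the homomorphisms whose superdiagonal is one of the $N$ triples of Lemma~\ref{lem:triples}. By Proposition~\ref{prop:fiber}, each triple accounts for $p^{3d-1}$ of them.
\end{proof}

To pass from epimorphisms to fields we divide by the number of automorphisms. This number is known from the work of P.~P.~Pavlov \cite{Pa} for odd $p$ and of J.~S.~Maginnis \cite{M} for $p=2$. A reader content to quote it may skip the next proof.

\begin{lem}
\label{lem:Aut}
The group $U=\U_4(\F_p)$ has $2(p-1)^3p^8$ automorphisms if $p$ is odd, and $3\cdot2^7$ if $p=2$.
\end{lem}
\begin{proof}
The matrices whose $(1,2)$- and $(3,4)$-entries vanish form an abelian normal subgroup of $U$. We identify it with the additive group of $R=\F_p[S,T]/(S^2,T^2)$, letting $1+e_{23}$, $1+e_{13}$, $1+e_{24}$, $1+e_{14}$ correspond to $1$, $S$, $T$, $ST$. Then $U=R\rtimes\langle s,t\rangle$, where $s=1+e_{12}$ and $t=1-e_{34}$ generate a group $\F_p^2$, and $s^it^j$ acts on $R$ as multiplication by $1+iS+jT+ijST$. The commutator subgroup of $U$ is the ideal $\fm=(S,T)$. Its centralizer is $R$, which is therefore characteristic.

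An automorphism sends $1\in R$, $s$, $t$ to elements $r$, $s'$, $t'$ with the following properties.
\begin{enumerate}
\item[(a)] The normal closure $Rr$ of $r$ is $R$; that is, $r\in R^\times$.
\item[(b)] The classes of $s',t'$ form a basis of $U/R$, and they act on $R$ as $1+S'$, $1+T'$, where $(S')^2=(T')^2=0$.
\item[(c)] $s't'=t's'$ and $(s')^p=(t')^p=1$.
\end{enumerate}
Conversely, given such elements, $S'$ and $T'$ span $\fm/\fm^2$. So $S\mapsto S'$, $T\mapsto T'$ defines a ring automorphism $\theta$ of $R$, and $f\cdot s^it^j\mapsto (r\theta(f))\cdot (s')^i(t')^j$ is the unique automorphism of $U$ with these three values.

There are $(p-1)p^3$ choices in (a). As $(iS+jT+ijST)^2=2ijST$, condition (b) allows $2(p-1)^2$ bases if $p$ is odd, and all $6$ bases if $p=2$. Fix one, and write $s'=f\cdot s_0$, $t'=g\cdot t_0$ with $f,g\in R$ and $s_0,t_0\in\langle s,t\rangle$. Then (c) reads
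\[
T'f=S'g,\qquad (S')^{p-1}f=(T')^{p-1}g=0.
\]
To count the solutions we may apply $\theta^{-1}$ and assume that $S'=S$, $T'=T$. If $p$ is odd, the last two equations always hold, and $(f,g)\mapsto Tf-Sg$ maps $R\times R$ onto $\fm$. This gives $p^5$ solutions. If $p=2$, they say that $(f,g)\in SR\times TR$, and the same map sends this group of order $16$ onto $\F_2ST$. This gives $8$ solutions. The totals are $(p-1)p^3\cdot2(p-1)^2\cdot p^5$ and $8\cdot6\cdot8$.
\end{proof}

\begin{thm}[Min\'a\v{c}--T\^an]
\label{thm:local}
Suppose that $[K:\Q_p]=n$ is finite and that $K$ contains the $p$th roots of unity. Write $q$ for the number of roots of unity of $p$-power order in $K$. Then, in a fixed algebraic closure, the number of Galois extensions of $K$ with group $\U_4(\F_p)$ equals
\[
\begin{cases}
\dfrac{(p^{n+2}-1)(p^n-1)(p^{n-1}-1)p^{3n}}{2(p-1)^3}&\text{if } p\neq2,\\[3mm]
\dfrac{(2^{n+2}-1)(2^n-1)(2^{n-1}-1)2^{3n+1}}{3}&\text{if } p=2,\ q\neq2,\\[3mm]
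\dfrac{(2^{n+1}-1)(2^n-1)^2\,2^{3n+1}}{3}&\text{if } q=2.
\end{cases}
\]
\end{thm}
\begin{proof}
By local class field theory, $G_K(p)$ is a Demushkin group of rank $n+2$ with $q$-invariant $q$ (see \cite[\S5]{La}). The extensions in question correspond to the kernels of the epimorphisms $G_K(p)\to\U_4(\F_p)$, and each kernel belongs to exactly $|\Aut(\U_4(\F_p))|$ epimorphisms. It remains to put $d=n+2$ in Theorem~\ref{thm:Demushkin} and to divide by the number in Lemma~\ref{lem:Aut}.
\end{proof}

\section{Epimorphisms onto larger unipotent groups}
For matrices of size at least $5$ the kernel of the superdiagonal map is not abelian, so the description of the fibers used in \cite{MT2} no longer applies. The proof of Proposition~\ref{prop:fiber} only has to be repeated. That the fibers below are non-empty is known from \cite[Proposition 4.1]{MT2} together with \cite[Theorem 4.3]{MT1}, and from \cite[Theorem 3.5]{PS}. We fill in the entries in the same order as A.~P\'al and E.~Szab\'o do in \cite{PS}.

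\begin{prop}
\label{prop:fiber m}
Let $m\geq1$, and let $x_1,\ldots,x_m\in V$ be non-zero with $(x_i,x_{i+1})=0$ for $i<m$. Then exactly $p^{d\binom m2-\binom{m-1}2}$ homomorphisms $G\to\U_{m+1}(\F_p)$ have superdiagonal $(x_1,\ldots,x_m)$.
\end{prop}
\begin{proof}
A map $\rho\colon G\to\U_{m+1}(\F_p)$ is a homomorphism if and only if, for all $i<j$,
\[
\delta\rho_{ij}=-c_{ij},\qquad\text{where } c_{ij}=\sum_{i<k<j}\rho_{ik}\cup\rho_{kj}.
\]
If these equations hold for all pairs $(k,l)\neq(i,j)$ with $i\leq k<l\leq j$, then $c_{ij}$ is a cocycle. Indeed, each product $\rho_{ik}\cup\rho_{kl}\cup\rho_{lj}$ occurs twice in $\delta c_{ij}$, with opposite signs.

The case $m=1$ is trivial. Let $m\geq2$, fix the upper left $m\times m$ block of $\rho$, and fill in the last column upwards, starting from $\rho_{m,m+1}=x_m$. By assumption $[c_{m-1,m+1}]=0$. Suppose that $2\leq i\leq m-1$, that the entries below row $i$ satisfy their equations, and that $[c_{i,m+1}]=0$. The solutions $\rho_{i,m+1}$ form a coset of $V$, and adding $a\in V$ to this entry adds $(x_{i-1},a)$ to $[c_{i-1,m+1}]$. So exactly $p^{d-1}$ solutions make this class zero and allow us to continue. At the top there are $p^d$ choices for $\rho_{1,m+1}$. Thus the block has $p^{(m-1)d-(m-2)}$ extensions, and the result follows by induction on $m$.
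\end{proof}

The superdiagonals are counted by a recursion. For $d\in\Z$ put $a_0(d)=b_0(d)=1$ and $a_1(d)=b_1(d)=p^d-1$. For $m\geq1$ put
\[
\begin{aligned}
a_{m+1}(d)&=(p^{d-1}-p^{m-1})a_m(d)-(p-1)p^{2m-2}(p^d-1)a_{m-1}(d-2),\\
b_{m+1}(d)&=(2^{d-1}-2^{m-1})b_m(d)\\
&\qquad-4^{m-1}\big((2^{d-1}-1-\epsilon)b_{m-1}(d-2)+\epsilon\, a_{m-1}(d-2)\big).
\end{aligned}
\]
Here $b_m$ is used only for $p=2$, and $\epsilon$ is $1$ for even $d$ and $0$ for odd $d$.

\begin{thm}
\label{thm:m}
For every Demushkin group $G$ of rank $d$ and every $m\geq1$,
\[
|\Epi(G,\U_{m+1}(\F_p))|=p^{d\binom m2-\binom{m-1}2}\cdot
\begin{cases}
a_m(d)&\text{if } q\neq2,\\
b_m(d)&\text{if } q=2.
\end{cases}
\]
\end{thm}
\begin{proof}
Let $E$ be any $d$-dimensional $\F_p$-space with a non-degenerate skew-symmetric form. A {\it chain} in $E$ is a linearly independent sequence in which consecutive vectors are orthogonal. Let $N_m(E)$ be the number of chains of length $m$. By Lemmas~\ref{lem:onto} and~\ref{lem:isotropic} and Proposition~\ref{prop:fiber m}, it suffices to prove that $N_m(E)$ is $a_m(d)$ if $E$ is alternating, and $b_m(d)$ if it is not. We use induction on $m$, the cases $m=0,1$ being clear.

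A chain of length $m\geq1$ with last vector $y$ and span $W$ can be prolonged by any element of $y^\perp\setminus W$. There are $p^{d-1}-p^{m-1}$ such elements if $W\not\subseteq y^\perp$, and $p^{d-1}-p^m$ if $W\subseteq y^\perp$. The latter happens exactly when $y$ is isotropic and the first $m-1$ vectors form one of the $p^{m-1}$ lifts of a chain in the non-degenerate space $E_y=y^\perp/\F_py$. Hence
\[
N_{m+1}(E)=(p^{d-1}-p^{m-1})N_m(E)-(p-1)p^{2m-2}\sum_{y\neq0,\ (y,y)=0}N_{m-1}(E_y).
\]
If $E$ is alternating, then so is each $E_y$, and this is the recursion for $a_{m+1}(d)$.

Otherwise $p=2$, and the non-zero linear form $y\mapsto(y,y)$ equals $y\mapsto(y,\kappa)$ for a unique $\kappa\neq0$. The sum then has $2^{d-1}-1$ terms. The space $E_y$ is alternating if and only if $y^\perp\subseteq\kappa^\perp$, that is, $y=\kappa$. If $\kappa$ is isotropic, then $E_\kappa$ is non-degenerate and alternating, so $d$ is even. If it is not, then $\kappa^\perp$ is non-degenerate and alternating, so $d$ is odd. Thus exactly $\epsilon$ of the spaces $E_y$ are alternating, and we obtain the recursion for $b_{m+1}(d)$.
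\end{proof}

\begin{ex}
For $m=3$ we recover Theorem~\ref{thm:Demushkin}. For $m=4$ and $q\neq2$ we find that $|\Epi(G,\U_5(\F_p))|$ equals
\[
(p^d-1)(p^{d-1}-p)\big((p^{d-1}-p^2)^2-(p^2-p)(p^{d-1}-p^3)\big)\,p^{6d-3}.
\]
\end{ex}

\begin{thebibliography}{AMT}
\bibitem[AMT]{AMT} M. Ataei, J. Min\'a\v{c} and N. D. T\^an, {\it Description of Galois unipotent extensions}, J. Algebra 471 (2017), 193--219; arXiv:1508.05540.
\bibitem[Dwy]{Dwy} W. G. Dwyer, {\it Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.
\bibitem[HW]{HW} M. J. Hopkins and K. G. Wickelgren, {\it Splitting varieties for triple Massey products}, J. Pure Appl. Algebra 219 (2015), 1304--1319.
\bibitem[La]{La} J. P. Labute, {\it Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.
\bibitem[M]{M} J. S. Maginnis, {\it Outer automorphisms of upper triangular matrices}, J. Algebra 161 (1993), 267--270.
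\bibitem[MT1]{MT1} J. Min\'a\v{c} and N. D. T\^an, {\it Triple Massey products and Galois theory}, J. Eur. Math. Soc. 19 (2017), 255--284; arXiv:1307.6624.
\bibitem[MT2]{MT2} J. Min\'a\v{c} and N. D. T\^an, {\it Counting Galois $\U_4(\F_p)$-extensions using Massey products}, J. Number Theory 176 (2017), 76--112; arXiv:1408.2586.
\bibitem[PS]{PS} A. P\'al and E. Szab\'o, {\it The strong Massey vanishing conjecture for fields with virtual cohomological dimension at most $1$}, arXiv:1811.06192.
\bibitem[Pa]{Pa} P. P. Pavlov, {\it Sylow $p$-subgroups of the full linear group over a simple field of characteristic $p$} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 16 (1952), 437--458.
\bibitem[Sha]{Sha} I. R. Shafarevich, {\it On $p$-extensions} (Russian), Mat. Sbornik 20(62) (1947), 351--363.
\bibitem[Ya]{Ya} M. Yamagishi, {\it On the number of Galois $p$-extensions of a local field}, Proc. Amer. Math. Soc. 123 (1995), 2373--2380.
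\end{thebibliography}
\end{document}
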